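\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{A short proof of the lifting and approximation theorem for nonsmooth
vector fields\thanks{\textbf{AMS Classification}: Primary 53C17.
\textbf{Keywords}: nonsmooth H\"{o}rmander's vector fields, lifting, free
nilpotent group, subelliptic distance}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the lifting and approximation theorem
of Bramanti-Brandolini-Pedroni for weighted H\"{o}rmander's vector fields whose
top commutators are merely H\"{o}lder continuous. Lifting and approximation
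both follow from one identity for an explicit polynomial map, and this identity
follows from Leibniz's rule. The theorem for smooth vector fields is not used.
\end{abstract}

\section*{Introduction}

The subject of this paper is Rothschild-Stein's lifting and approximation
theorem \cite{RS}, in the form given to it by Bramanti-Brandolini-Pedroni
\cite{BBP} for vector fields of limited regularity. We start with an informal
account of it.

Let $X_{0},X_{1},\ldots,X_{n}$ be real vector fields in a domain of
$\mathbb{R}^{p}$. In view of the operator
\[
L=\sum_{i=1}^{n}X_{i}^{2}+X_{0},
\]
one counts $X_{0}$ with weight two and the other fields with weight one.
Suppose that the fields are smooth and that their commutators of weight at most
$r$ span $\mathbb{R}^{p}$. Rothschild and Stein compare $L$ with a homogeneous
left invariant operator on a nilpotent group $G$. They first add variables, so
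as to remove every accidental linear relation among these commutators
(\emph{lifting}). Then they attach to each point $y$ of the enlarged space a
chart $u=\Theta_{y}(x)$, with values in $G$, in which the lifted fields differ
from the generators $Y_{i}$ of $G$ by remainders of higher weight
(\emph{approximation}). The applications require three more facts:

(1) regularity of $\Theta_{y}$ with respect to $y$;

(2) equivalence of $\Vert\Theta_{y}(x)\Vert$ with the subelliptic distance,
where $\Vert\cdot\Vert$ is a homogeneous norm on $G$;

(3) the formula $dx=c(y)(1+O(\Vert u\Vert))\,du$.

For smooth vector fields several proofs of lifting and approximation are known.
H\"{o}rmander-Melin \cite{HM} add one variable at a time, and obtain the
approximation by two inductions on Taylor expansions in canonical coordinates.
Goodman \cite{G} shows that the exponential map of the vector fields
intertwines the $Y_{i}$'s with the $X_{i}$'s up to higher order terms.
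Christ-Nagel-Stein-Wainger \cite[\S 22]{CNSW} treat weighted fields by working
in $G\times\mathbb{R}^{p}$ with the Baker-Campbell-Hausdorff formula.
Chitour-Jean-Long \cite{CJL} construct a lifting and adapted coordinates by an
algorithm, in the line of Bella\"{\i}che's polynomial coordinates \cite{Be}.

The theorem of \cite{BBP} only asks the commutators of weight $r$ to be
H\"{o}lder continuous; it is the basis of the construction of fundamental
solutions in \cite{BBMP}. Its proof, the only one we know, has three layers.
The arguments of \cite{HM} are extended to weighted fields; a ball-box theorem
is established for free smooth fields; and the approximation is transferred to
nonsmooth fields by replacing their coefficients with Taylor polynomials, with
the help of a comparison of distances from \cite{BBP0}.

Our aim is to prove directly the main results of \cite{BBP}: lifting
(Thm.~\ref{lifting}), approximation (Thm.~\ref{approximation}), and properties
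(1), (2), (3) (Props.~\ref{theta}, \ref{distance}, \ref{jacobian}). They
correspond, in this order, to Theorems 5, 33 and Propositions 31, 34, 35 in the
arXiv version of that paper. The hypotheses are unchanged, the lifted fields
have the same triangular polynomial form, the charts of \cite{BBP} are covered,
and our bound on the remainders is stronger. One clause needs to be made
precise. The remainders are said in \cite{BBP} to be $C^{\alpha}$ in $y$. We
prove this at fixed $x$ for all commutators, and at fixed $u$ for those of
weight less than $r$. At fixed $u$ and weight exactly $r$ the best exponent is
$\alpha^{2}$ (Remark \ref{sharp}).

Here is the plan of the paper. In \S 1 we expand the exponential of $u\in G$ in
noncommuting symbols, $e^{u}=\sum h_{I}(u)\xi_{I}$, and consider the polynomial
map
\[
P_{y}(u)=\sum_{|I|\leq r}h_{I}(u)\,X_{I}x(y),
\]
which involves only those derivatives of the coefficients that are assumed to
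exist. Leibniz's rule shows that $f(P_{y}(u))$ equals
$\sum h_{I}(u)X_{I}f(y)$ up to weight $r$ (Prop.~\ref{key}). In \S 2 we read
this identity as a way to prescribe the derivatives $X_{I}f(y)$, and get the
lifting theorem. In \S 3 we apply it to the coefficients of the vector fields,
and get the approximation theorem with $\Theta_{y}=P_{y}^{-1}$. Properties (1)
and (3) then come from the inverse function theorem, and (2) from a dilation.
The inductions on jets of \cite{HM} disappear, and no formula for the
differential of the exponential map, preliminary ball-box theorem or comparison
of distances is needed. Flows of vector fields occur only when we check that
the charts of \cite{BBP} and \cite{RS} can be used in place of $P_{y}$.

Several ingredients are borrowed. The closest earlier argument is Goodman's
\cite{G}, to which we owe the idea of an approximate intertwining map from $G$
to $\mathbb{R}^{p}$. The scheme of adding one variable at a time is that of
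\cite{HM}, and the use of rescaled vector fields goes back to
Nagel-Stein-Wainger \cite{NSW}. The map $P_{y}$ is a truncated Chen-Fliess
series \cite{Ch,Fl}. It is the Euler scheme of rough path theory \cite{FV}, and
has been used for smooth H\"{o}rmander's vector fields, in estimates of
densities and distances, by Kusuoka-Stroock \cite{KS} and Geng-Ouyang-Tindel
\cite{GOT}. Proposition \ref{key} is a truncated form of the classical fact
that the exponential of a derivation is multiplicative. What we add is the
observation that this identity holds under minimal regularity and yields all
the results listed above.

\section{A Taylor formula for nonsmooth vector fields}

\subsection{Assumptions and notation}

Put $p_{0}=2$ and $p_{1}=\cdots=p_{n}=1$. A multiindex
$I=(i_{1},\ldots,i_{k})$, with entries in $\{0,\ldots,n\}$, has \emph{weight}
$|I|=p_{i_{1}}+\cdots+p_{i_{k}}$, and
\[
X_{I}=X_{i_{1}}\cdots X_{i_{k}},\qquad
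X_{[I]}=[X_{i_{1}},[X_{i_{2}},\ldots[X_{i_{k-1}},X_{i_{k}}]\ldots]].
\]
The empty multiindex is allowed in $X_{I}$, where it gives the identity, but
not in $X_{[I]}$. The symbol $X_{I}x$ stands for $X_{I}$ applied to each
coordinate function. In particular $X_{[I]}x(y)$ is the value $(X_{[I]})_{y}$
of the vector field $X_{[I]}$ at $y$. The \emph{$m$-jet} of a function at $y$
is the list of its derivatives of order $\leq m$ at $y$.

\medskip
\textbf{Assumptions (A).} An integer $r\geq2$ and a bounded domain
$\Omega\subset\mathbb{R}^{p}$ are given, and each $X_{i}$ has coefficients in
$C^{r-p_{i}}(\Omega)$.

\begin{lemma}
\label{jets}Let $|I|\leq m\leq r$. Then $X_{I}$ maps $C^{m}$ into $C^{m-|I|}$,
and $X_{I}f(y)$ depends only on the $m$-jet of $f$ and on the
$(r-p_{i})$-jets of the $X_{i}$'s at $y$. If each $X_{i}$ has
$C^{r-p_{i},\alpha}$ coefficients, then $X_{I}$ maps $C_{loc}^{m,\alpha}$ into
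$C_{loc}^{m-|I|,\alpha}$.
\end{lemma}

\begin{proof}
For $p_{i}\leq m\leq r$, the product rule shows that $X_{i}$ maps $C^{m}$ into
$C^{m-p_{i}}$, and likewise for H\"{o}lder classes. It also expresses the
$(m-p_{i})$-jet of $X_{i}f$ through the $m$-jet of $f$ and the
$(r-p_{i})$-jet of $X_{i}$. Now iterate.
\end{proof}

\subsection{Free vector fields and the group $G$}

Let $\mathcal{A}$ be the algebra of real polynomials in noncommuting symbols
$\xi_{0},\ldots,\xi_{n}$, in which every product $\xi_{I}$ with $|I|>r$ is set
equal to zero. It has the basis $\{\xi_{I}\}_{|I|\leq r}$, with
$\xi_{\emptyset}=1$. By the Jacobi identity, the commutators $\xi_{[I]}$ span
a Lie subalgebra $\mathfrak{g}$. We fix a basis $\{\xi_{[I]}\}_{I\in B}$ of
$\mathfrak{g}$, put $N=\dim\mathfrak{g}$, and identify
$u=(u_{I})_{I\in B}\in\mathbb{R}^{N}$ with $\sum_{I\in B}u_{I}\xi_{[I]}$.

For $a=\sum_{|I|\leq r}c_{I}\xi_{I}\in\mathcal{A}$ let
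$X_{a}=\sum_{|I|\leq r}c_{I}X_{I}$. Then $X_{ab}=X_{a}X_{b}$ whenever $a,b$ are
homogeneous and their weights add up to at most $r$. Hence
$X_{\xi_{[I]}}=X_{[I]}$ for $|I|\leq r$, and $X_{a}$ is a vector field for
every $a\in\mathfrak{g}$.

\begin{definition}
For $y\in\Omega$, define $\ell_{y}:\mathfrak{g}\rightarrow\mathbb{R}^{p}$ by
$\ell_{y}(a)=(X_{a})_{y}$. The $X_{i}$'s satisfy \emph{H\"{o}rmander's
condition of step $r$} at $y$ if $\ell_{y}$ is onto. They are \emph{free up to
weight $r$} at $y$ if $\ell_{y}$ is one-to-one.
\end{definition}

This is the notion of freeness of \cite{HM,BBP}: a linear relation among the
vectors $(X_{[I]})_{y}$, $|I|\leq r$, must also hold among the $\xi_{[I]}$.

We give the variable $u_{I}$ the weight $|I|$; the weight of a monomial is the
sum of the weights of its factors. Set
\[
\delta_{\lambda}u=(\lambda^{|I|}u_{I})_{I\in B},\qquad
\Vert u\Vert=\sum_{I\in B}|u_{I}|^{1/|I|}.
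\]
For $u\in\mathfrak{g}$ the exponential series is a finite sum, and we write
\[
e^{u}=\sum_{j\geq0}\frac{u^{j}}{j!}=\sum_{|I|\leq r}h_{I}(u)\,\xi_{I}.
\]
Each $h_{I}$ is a polynomial all of whose monomials have weight $|I|$.

Apart from calculus we quote a single result, which is needed to define the
group. It is the Baker-Campbell-Hausdorff theorem in its qualitative form (see
\cite[Ch.~3]{Re}): \emph{if $u,v\in\mathfrak{g}$, then
$u\ast v=\log(e^{u}e^{v})$ belongs to $\mathfrak{g}$.} Here $\log$ is the usual
series, again a finite sum. Thus $G=(\mathbb{R}^{N},\ast)$ is a group with
polynomial law, identity $0$, inverse $-u$ and automorphisms
$\delta_{\lambda}$. It is the homogeneous group used in \cite{RS,BBP}.

The left invariant vector field with value $a\in\mathfrak{g}$ at $0$ is
$Y_{a}f(u)=\frac{d}{dt}f(u\ast ta)|_{t=0}$. Differentiating
$e^{u\ast ta}=e^{u}e^{ta}$ we find
\begin{equation}
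Y_{a}e^{u}=e^{u}a. \label{Y}
\end{equation}
Since $u=\log e^{u}$, a vector field is determined by its action on $e^{u}$, so
(\ref{Y}) gives $[Y_{a},Y_{b}]=Y_{[a,b]}$. Therefore the commutators of the
fields $Y_{i}=Y_{\xi_{i}}$ are $Y_{[I]}=Y_{\xi_{[I]}}$. By left invariance,
those with $I\in B$ form a basis at each point. Since the $\delta_{\lambda}$
are automorphisms, $Y_{[I]}$ is homogeneous of degree $|I|$: it lowers the
weight of monomials by $|I|$. Finally, iterating (\ref{Y}) gives
$Y_{I}e^{u}=e^{u}\xi_{I}$, whence $Y_{I}h_{J}(0)=\delta_{IJ}$. In particular,
\begin{equation}
\text{the polynomials }h_{I},\ |I|\leq r,\text{ are linearly independent.}
\label{independent}
\end{equation}

\subsection{The polynomial map $P_{y}$}

For $y\in\Omega$ define $P_{y}:\mathbb{R}^{N}\rightarrow\mathbb{R}^{p}$ by
\begin{equation}
P_{y}(u)=X_{e^{u}}x(y)=\sum_{|I|\leq r}h_{I}(u)\,X_{I}x(y). \label{P}
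\end{equation}
From $e^{u}=1+u+O(|u|^{2})$ we see that
\begin{equation}
P_{y}(0)=y,\qquad DP_{y}(0)=\ell_{y}. \label{DP}
\end{equation}
For smooth functions of $u$, we write $\varphi\equiv\psi$ if the Taylor series
of $\varphi-\psi$ at $0$ has no monomial of weight $\leq r$. This relation is
compatible with sums and products.

\begin{proposition}
\label{key}Under assumptions (A), for every polynomial $f$ on
$\mathbb{R}^{p}$,
\[
f(P_{y}(u))\equiv\sum_{|I|\leq r}h_{I}(u)\,X_{I}f(y).
\]
\end{proposition}

\begin{proof}
The right-hand side is $Tf=\sum_{j}X_{u^{j}}f(y)/j!$, where
\begin{equation}
X_{u^{j}}=\sum_{\substack{I_{1},\ldots,I_{j}\in B\\|I_{1}|+\cdots+|I_{j}|\leq
r}}u_{I_{1}}\cdots u_{I_{j}}\,X_{[I_{1}]}\cdots X_{[I_{j}]}. \label{power}
\end{equation}
Apply (\ref{power}) to a product $fg$. By Leibniz's rule, each of the $j$
vector fields falls either on $f$ or on $g$; all the derivatives involved exist
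by Lemma \ref{jets}. If we fix the $k$ positions that fall on $f$ and sum over
$I_{1},\ldots,I_{j}$, we obtain $X_{u^{k}}f\cdot X_{u^{j-k}}g$ with its
monomials of weight $>r$ deleted. Hence
\[
X_{u^{j}}(fg)(y)\equiv\sum_{k=0}^{j}\binom{j}{k}X_{u^{k}}f(y)\,
X_{u^{j-k}}g(y).
\]
Dividing by $j!$ and summing gives $T(fg)\equiv Tf\cdot Tg$. Since $T$ is
linear, $T1=1$ and $Tx=P_{y}$, it follows that $Tf\equiv f\circ P_{y}$ for
every polynomial $f$.
\end{proof}

\section{Lifting of nonsmooth vector fields}

In this section we assume (A), and place the origin at the point of $\Omega$
under consideration. The next proposition turns an accidental relation among
commutators into a new direction.

\begin{proposition}
\label{step}Suppose that the $X_{k}$'s are not free up to weight $r$ at $0$.
Then there are an index $i$, a polynomial $q$ of degree $\leq r-1$ and an
element $a\in\mathfrak{g}$ such that the vector fields on
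$\Omega\times\mathbb{R}$
\[
\widetilde{X}_{i}=X_{i}+q(x)\,\partial_{t},\qquad
\widetilde{X}_{k}=X_{k}\quad(k\neq i)
\]
satisfy $(\widetilde{X}_{a})_{0}=\partial_{t}$.
\end{proposition}

\begin{proof}
Let $\mathfrak{g}_{s}$ be the span of the $\xi_{[I]}$ with $|I|\leq s$, so that
$\mathfrak{g}_{0}=\{0\}$. Take the least $s$ such that $\mathfrak{g}_{s}$
contains some $a\neq0$ with $\ell_{0}(a)=0$, and write
$a=\sum_{1\leq|I|\leq s}c_{I}\xi_{I}$. After multiplying $a$ by a constant, we
have $c_{(K,i)}=1$ for some index $i$ and some multiindex $K$, possibly empty,
with $|K|<s$.

By (\ref{DP}) and the minimality of $s$, the restriction of $P_{0}$ to
$\mathfrak{g}_{s-1}$ is an immersion at $0$. So there is a smooth function $q$
near $0\in\mathbb{R}^{p}$ with
\[
q(P_{0}(u))=h_{K}(u)\qquad\text{for small }u\in\mathfrak{g}_{s-1}.
\]
(If $s=1$, take $q=1$.) A monomial of weight $<s$ involves only the coordinates
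of $\mathfrak{g}_{s-1}$. Hence $q\circ P_{0}$ and $h_{K}$, as functions on
$\mathfrak{g}$, have the same Taylor monomials of weight $<s$. These monomials
have degree $<s$, so this remains true when we replace $q$ with its Taylor
polynomial of order $s-1$. Proposition \ref{key} now gives
$\sum_{|I|<s}h_{I}\,X_{I}q(0)=h_{K}$, and by (\ref{independent})
\[
X_{I}q(0)=\delta_{IK}\qquad\text{for }|I|<s.
\]
The new fields act as the old ones on functions of $x$ alone. Thus
$\widetilde{X}_{I}x=X_{I}x$ and $\widetilde{X}_{(I,k)}t=\delta_{ik}X_{I}q$, and
we conclude that
\[
\widetilde{X}_{a}x(0)=\ell_{0}(a)=0,\qquad
\widetilde{X}_{a}t(0)=\sum_{|I|\leq s-p_{i}}c_{(I,i)}X_{I}q(0)=c_{(K,i)}=1,
\]
as required.
\end{proof}

\begin{theorem}
[Lifting]\label{lifting}Assume (A) and H\"{o}rmander's condition of step $r$ at
$0$, and let $m=N-p$. There are polynomials $q_{kj}$ of degree $\leq r-1$ such
that the vector fields
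\[
\widetilde{X}_{k}=X_{k}+\sum_{j=1}^{m}q_{kj}(x,t_{1},\ldots,t_{j-1})\,
\partial_{t_{j}}\qquad(k=0,1,\ldots,n)
\]
are free up to weight $r$ and satisfy H\"{o}rmander's condition of step $r$ at
every point of a neighborhood of $0\in\mathbb{R}^{p+m}$.
\end{theorem}

\begin{proof}
Since $\ell_{0}$ is onto, $p\leq N$, with equality exactly when the fields are
free at $0$. If $p<N$, apply Proposition \ref{step}. The new fields satisfy
(A). The range of the new map $\widetilde{\ell}_{0}$ contains $\partial_{t}$
and projects onto $\mathbb{R}^{p}$, so it is $\mathbb{R}^{p+1}$. After $N-p$
such steps we have fields of the stated form for which $\widetilde{\ell}_{0}$
is bijective. By continuity the same holds at nearby points.
\end{proof}

\section{Approximation of free nonsmooth vector fields}

\subsection{Assumptions}

\textbf{Assumptions (B).} For some $\alpha\in(0,1]$, each $X_{i}$ has
coefficients in $C^{r-p_{i},\alpha}(\Omega)$. Moreover $\ell_{y}$ is bijective
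for every $y\in\Omega$, so that $p=N$.

\medskip
Lifting only adds polynomial coefficients. Hence, by Theorem \ref{lifting},
every H\"{o}rmander system of step $r$ with this regularity can be lifted,
locally, to one satisfying (B). From now on we assume (B), and fix a point
$\overline{x}\in\Omega$ and a Euclidean ball $\Omega^{\prime}\Subset\Omega$
centered at $\overline{x}$. Constants never depend on the variables $x,y,u$.

\subsection{Coordinates. The map $\Theta$}

The simplest coordinates around $y$ are given by $P_{y}$ itself. Those of
\cite{BBP}, called \emph{regularized canonical coordinates}, use the vector
fields $S_{i}^{y}$ obtained by replacing the coefficients of $X_{i}$ with their
Taylor polynomials of order $r-p_{i}$ at $y$. To cover both, we let $E_{y}$
denote either of the two families of maps
\begin{equation}
E_{y}(u)=P_{y}(u)\qquad\text{or}\qquad
E_{y}(u)=\exp\Big(\sum_{I\in B}u_{I}S_{[I]}^{y}\Big)(y), \label{E}
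\end{equation}
where $\exp$ is the flow at time one. We only need the following two
properties.

\begin{lemma}
\label{charts}For both choices in (\ref{E}):

(a) $E_{y}(u)=F(u,z(y))$, where $z$ is a $C^{\alpha}$ map from
$\Omega^{\prime}$ to a Euclidean space and $F$ is smooth on an open set
containing the points $(0,z(y))$;

(b) $E_{y}\equiv P_{y}$; in particular $E_{y}(0)=y$ and $DE_{y}(0)=\ell_{y}$.
\end{lemma}

\begin{proof}
For the first choice take $z(y)=(X_{I}x(y))_{|I|\leq r}$, which is $C^{\alpha}$
by Lemma \ref{jets}. For the second, let $z(y)$ consist of $y$ and of the
$(r-p_{i})$-jets of the $X_{i}$'s at $y$. Then (a) is the smooth dependence of
solutions of an ordinary differential equation on parameters. Moreover
$t\mapsto E_{y}(tu)$ is an integral curve of $\sum u_{I}S_{[I]}^{y}$, so its
$j$-th derivative at $t=0$ is
\[
\Big(\sum_{I\in B}u_{I}S_{[I]}^{y}\Big)^{j}x(y)\equiv
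S_{u^{j}}^{y}x(y)=X_{u^{j}}x(y),
\]
by (\ref{power}) and Lemma \ref{jets}. Divided by $j!$, the two ends of this
formula are the Taylor terms of degree $j$ of $E_{y}$ and $P_{y}$. This proves
$E_{y}\equiv P_{y}$. The last assertion follows from (\ref{DP}), because
constant and linear monomials have weight $\leq r$.
\end{proof}

\begin{proposition}
[The map $\Theta$]\label{theta}There are a set
$U=\{\Vert u\Vert\leq\lambda_{0}\}$, with $0<\lambda_{0}\leq1$, and a ball $W$
centered at $\overline{x}$ such that:

(i) for every $y\in W$, the map $E_{y}$ is a smooth diffeomorphism on a
neighborhood of $U$, and $W\subset E_{y}(U)\subset\Omega^{\prime}$;

(ii) $E_{y}(u)$, $DE_{y}(u)^{-1}$ and each of their $u$-derivatives are bounded
$C^{\alpha}$ functions of $(u,y)\in U\times W$;

(iii) the inverse $\Theta_{y}(x)=E_{y}^{-1}(x)$ and each of its $x$-derivatives
are bounded $C^{\alpha}$ functions of $(x,y)\in W\times W$.
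\end{proposition}

\begin{proof}
Since $\ell_{\overline{x}}$ is invertible, the inverse function theorem applies
to $(u,z)\mapsto(F(u,z),z)$ at $(0,z(\overline{x}))$. It gives a smooth local
inverse $(x,z)\mapsto(H(x,z),z)$, with $H(\overline{x},z(\overline{x}))=0$.
Taking first $\lambda_{0}$ and then $W$ small, we get (i) and
$\Theta_{y}(x)=H(x,z(y))$. Each function in (ii) and (iii) is a smooth function
of $(u,z)$ or $(x,z)$, restricted to a compact set and evaluated at $z=z(y)$.
\end{proof}

\medskip
\textbf{Dependence of the constants.} The function $F$ does not depend on the
vector fields. Bounds for the H\"{o}lder norms in (B) and a positive lower
bound for $|\det\ell_{y}|$ on $\Omega^{\prime}$ confine $z(y)$ to a compact set
on which $D_{u}F(0,z)$ is invertible. Hence $U$, $W$ and the constants below
depend on the vector fields only through these bounds.

\subsection{Weights and approximation}

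\begin{definition}
A vector field $R=\sum_{J\in B}R^{J}(u)\,\partial_{u_{J}}$ has \emph{weight}
$\geq\beta$ if $|R^{J}(u)|\leq C\Vert u\Vert^{\beta+|J|}$ near $0$, for every
$J\in B$.
\end{definition}

We write $R(u)$ for the vector $(R^{J}(u))_{J\in B}$. Note that
$|u|\leq\Vert u\Vert\leq1$ on $U$, and that $U$ is star-shaped. So, if the
Taylor series of a smooth function $\varphi$ has no monomial of weight
$\leq k$, the ordinary Taylor formula of order $k$ gives
\begin{equation}
|\varphi(u)|\leq C\Vert\varphi\Vert_{C^{k+1}(U)}\Vert u\Vert^{k+1}
\qquad(u\in U). \label{taylor}
\end{equation}

\begin{theorem}
[Approximation]\label{approximation}Assume (B). For $y\in W$ and
$1\leq|I|\leq r$ there is a vector field $R_{y,[I]}$ on $U$, with
$C^{r-|I|,\alpha}$ coefficients, such that
\begin{equation}
X_{[I]}(f\circ\Theta_{y})(x)=\big(Y_{[I]}f+R_{y,[I]}f\big)(\Theta_{y}(x))
\label{approx}
\end{equation}
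for all $f\in C^{1}(G)$ and $x\in E_{y}(U)$. Moreover:

(i) $|R_{y,[I]}(u)|\leq C\Vert u\Vert^{r-|I|+\alpha}$ on $U$; in particular
$R_{y,[I]}$ has weight $\geq\alpha-|I|$, uniformly in $y$;

(ii) $R_{y,[I]}(\Theta_{y}(x))$ is a $C^{\alpha}$ function of
$(x,y)\in W\times W$;

(iii) as a function of $(u,y)\in U\times W$, $R_{y,[I]}(u)$ is $C^{\alpha}$ if
$|I|<r$, and $C^{\alpha^{2}}$ if $|I|=r$.
\end{theorem}

\begin{proof}
Put $k=r-|I|$, and let $b=X_{[I]}x\in C^{k,\alpha}(\Omega^{\prime})$ be the
vector of coefficients of $X_{[I]}$. By the chain rule, (\ref{approx}) holds
with
\begin{equation}
R_{y,[I]}(u)=DE_{y}(u)^{-1}\big\{b(E_{y}(u))-Y_{[I]}E_{y}(u)\big\}, \label{R}
\end{equation}
which is $C^{k,\alpha}$ in $u$.

To prove (i) we estimate the braces. Let $g$ be the Taylor polynomial of $b$ of
order $k$ at $y$. Then
\begin{equation}
|b(E_{y}(u))-g(E_{y}(u))|\leq C|E_{y}(u)-y|^{k+\alpha}\leq
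C\Vert u\Vert^{k+\alpha}. \label{holder}
\end{equation}
By (\ref{Y}), (\ref{P}) and Lemma \ref{jets},
\[
Y_{[I]}P_{y}(u)=X_{e^{u}\xi_{[I]}}x(y)=\sum_{|J|\leq k}h_{J}(u)\,X_{J}b(y)
=\sum_{|J|\leq k}h_{J}(u)\,X_{J}g(y).
\]
By Proposition \ref{key}, the last sum is the part of weight $\leq k$ of
$g\circ P_{y}$. Thus $g\circ P_{y}-Y_{[I]}P_{y}$ has no monomial of weight
$\leq k$. The same is true of
\[
\varphi=g\circ E_{y}-Y_{[I]}E_{y},
\]
because $E_{y}\equiv P_{y}$ and $Y_{[I]}$ lowers weights by $r-k$. The
derivatives of $\varphi$ are bounded uniformly in $y$, so (\ref{taylor}) gives
$|\varphi(u)|\leq C\Vert u\Vert^{k+1}$. Together with (\ref{R}) and
(\ref{holder}), this is the bound in (i). The assertion on the weight follows,
since $|J|\leq r$ for $J\in B$.

Next, (ii) follows from Proposition \ref{theta}(iii) and the identity
\[
R_{y,[I]}(\Theta_{y}(x))=D\Theta_{y}(x)\,b(x)-(Y_{[I]})_{\Theta_{y}(x)}.
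\]
Finally, (iii) follows from (\ref{R}) and Proposition \ref{theta}(ii), because
$b$ is Lipschitz if $k\geq1$ and $C^{\alpha}$ if $k=0$.
\end{proof}

\begin{remark}
\label{sharp}For $\alpha<1$ the exponent $\alpha^{2}$ in (iii) cannot be
improved. Take $r=p=2$, $n=1$, $X_{1}=\partial_{x_{1}}$ and
$X_{0}=\beta(x_{2})\partial_{x_{2}}$, where
\[
\beta(s)=1+\operatorname{dist}(s,Z)^{\alpha},\qquad
Z=\{0\}\cup\{2^{-j}:j\geq1\}.
\]
Assumptions (B) hold, and both maps in (\ref{E}) equal
$(y_{1}+u_{1},\,y_{2}+\beta(y_{2})u_{0})$. Hence
\[
R_{y,[0]}=\Big(\frac{\beta(y_{2}+\beta(y_{2})u_{0})}{\beta(y_{2})}-1\Big)
\partial_{u_{0}}.
\]
Fix $u_{0}=2^{-j}$, as small as we like. The coefficient vanishes at $y_{2}=0$,
while at $y_{2}=-\varepsilon$ it is asymptotic to
$u_{0}^{\alpha}\varepsilon^{\alpha^{2}}$ as $\varepsilon\downarrow0$. So, for
commutators of weight $r$, the $C^{\alpha}$ dependence on $y$ asserted in
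\cite{BBP} has to be understood as in (ii), which is the form in which the
remainder enters (\ref{approx}).
\end{remark}

\subsection{The quasidistance and the Jacobian of the map $\Theta$}

\begin{definition}
The \emph{subelliptic distance} $d(x,y)$ is the infimum of the numbers
$\sigma>0$ for which $y$ is joined to $x$ by an absolutely continuous curve
$\gamma:[0,1]\rightarrow\Omega$ with
\begin{equation}
\gamma^{\prime}(t)=\sum_{1\leq|I|\leq r}a_{I}(t)\,(X_{[I]})_{\gamma(t)},\qquad
|a_{I}(t)|\leq\sigma^{|I|}\quad\text{a.e.} \label{curve}
\end{equation}
\end{definition}

\begin{proposition}
\label{distance}If $W$ is small enough, there are $C_{1},C_{2}>0$ such that
\[
C_{1}\,d(x,y)\leq\Vert\Theta_{y}(x)\Vert\leq C_{2}\,d(x,y)\qquad(x,y\in W).
\]
\end{proposition}

\begin{proof}
Let $x\neq y$ and $\lambda=\Vert\Theta_{y}(x)\Vert$; this number is uniformly
small if $W$ is small. We use the coordinates
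$v\mapsto E_{y}(\delta_{\lambda}v)$ on the compact set
$V=\{\Vert v\Vert\leq1\}$. In them, $y$ is the origin and $x$ is a point $w$
with $\Vert w\Vert=1$. By Theorem \ref{approximation}(i) and the homogeneity of
$Y_{[I]}$, the field $\lambda^{|I|}X_{[I]}$ becomes
\[
Z_{I}=Y_{[I]}+\sum_{J\in B}\lambda^{|I|-|J|}R_{y,[I]}^{J}(\delta_{\lambda}v)\,
\partial_{v_{J}}=Y_{[I]}+O(\lambda^{\alpha}).
\]
Hence, for small $\lambda$, all the $Z_{I}$ and the inverse of the matrix
$(Z_{I})_{I\in B}$ are bounded on $V$, uniformly in $x,y$.

The segment $t\mapsto tw$, $0\leq t\leq1$, lies in $V$. Its velocity is
therefore a combination of the $Z_{I}$, $I\in B$, with coefficients bounded by
a constant $C\geq1$. So its image satisfies (\ref{curve}) with
$\sigma=C\lambda$, and $d(x,y)\leq C\lambda$.

Conversely, let $\gamma$ join $y$ to $x$ and satisfy (\ref{curve}) with
$\sigma\leq\lambda$. In the coordinates $v$ it starts at $0$ and must reach the
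set $\{\Vert v\Vert=1\}$. Until it first does so, it stays in $V$ and has
Euclidean speed at most $C\sigma/\lambda$. Hence
$C\sigma/\lambda\geq\min_{\Vert v\Vert=1}|v|>0$. It follows that
$d(x,y)\geq c\lambda$ for a constant $c\in(0,1]$.
\end{proof}

\begin{proposition}
\label{jacobian}For $y\in W$ and $u\in U$, the substitution $u=\Theta_{y}(x)$
satisfies
\[
dx=c(y)\,(1+O(\Vert u\Vert))\,du,\qquad
c(y)=\big|\det\big((X_{[I]})_{y}\big)_{I\in B}\big|,
\]
uniformly in $y$. The function $c$ is $C^{\alpha}$, and both $c$ and $1/c$ are
bounded on $W$.
\end{proposition}

\begin{proof}
We have $dx=|\det DE_{y}(u)|\,du$. By Lemma \ref{charts} and Proposition
\ref{theta}, $DE_{y}(u)=\ell_{y}+O(|u|)$, and $|u|\leq\Vert u\Vert$. The matrix
of $\ell_{y}$ has columns $(X_{[I]})_{y}$, $I\in B$; it is $C^{\alpha}$ and
invertible on the closure of $\Omega^{\prime}$.
\end{proof}

\begin{remark}
If the $X_{i}$'s are smooth, the proof of Lemma \ref{charts} also applies to
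Rothschild-Stein's coordinates $E_{y}(u)=\exp(\sum u_{I}X_{[I]})(y)$, with
$z(y)=y$. The results of this section then hold with $\alpha=1$. Moreover
$\Theta$ and the remainders are smooth in all the variables, and reversing the
flow gives $\Theta_{y}(x)=-\Theta_{x}(y)$ for $x$ near $y$. This is the
classical theorem, with weights.

In \cite{HM,BBP} the model fields may also be any smooth system
$Y_{i}^{\prime}$ with
$\sum_{I\in B}u_{I}Y_{[I]}^{\prime}=\sum_{I\in B}u_{I}\partial_{u_{I}}$. This
condition says that, for each fixed $u$, the ray $t\mapsto tu$ is an integral
curve of $\sum u_{I}Y_{[I]}^{\prime}$. So the system satisfies (B) near $0$,
and its exponential coordinates at $0$ are the identity. The smooth case gives
$Y_{[I]}^{\prime}-Y_{[I]}=O(\Vert u\Vert^{r-|I|+1})$, and therefore Theorem
\ref{approximation} holds near $u=0$ with $Y^{\prime}$ in place of $Y$.
\end{remark}

\end{document}
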